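\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem*{thm*}{Theorem}

\newcommand{\mo}[1]{\operatorname{#1}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}

\title{Splitting fields and factorizations of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an Azumaya algebra over an \'etale extension $L$ of a field
$F$. A theorem of Krashen provides an \'etale extension of $F$ which
splits $A$, and whose degree is a multinomial coefficient times a power
of the period of $\mo{cor}_{L/F} A$. We give a short proof of this
theorem over an arbitrary field, without Severi-Brauer varieties, Weil
transfer, intersection theory or Bertini's theorem. The multinomial
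coefficient appears as the number of ways to factor a polynomial with
distinct roots into factors of prescribed degrees.
\end{abstract}

\maketitle

\section{Introduction}

Albert \cite{Alb} proved that a single quadratic extension suffices to
split two quaternion division algebras whenever their tensor product has
zero divisors. Draxl \cite{Dra} showed that the extension can be taken
separable in characteristic $2$ as well. This case has an elementary
treatment \cite{Lam}, and quadratic form theory handles its analog for a
quaternion algebra over a quadratic extension (see \cite[(16.28)]{KMRT}
and \cite{BGT}). In higher degree the obvious generalization fails; see
\cite{Kar}, and the survey \cite[\S 9]{ABGV}.

Krashen \cite{Kra} found a statement which holds in all degrees. Recall
that an \'etale extension $L/F$ is a finite product of finite separable
field extensions, and that an Azumaya algebra $A$ over $L$ is a product
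of central simple algebras, one over each of these fields. Over a
separable closure of $F$, the algebra $A$ becomes a product of
$m = [L:F]$ matrix algebras, and the list $(d_1, \ldots, d_m)$ of their
sizes is called its degree. An \'etale extension $E/F$ \emph{splits} $A$
if each simple factor of $A \otimes_F E$ is a matrix algebra over its
center. Throughout the paper we write
\[
N = \sum_{i=1}^m (d_i - 1), \qquad
M = \frac{N!}{(d_1 - 1)! \cdots (d_m - 1)!}.
\]

Our purpose is to give a simpler proof of the two splitting theorems of
\cite{Kra} (theorems 4.2 and 4.3 in the arXiv version):

\begin{thm*}[\ref{general}]
Let $A$ be an Azumaya algebra of degree $(d_1, \ldots, d_m)$ over an
\'etale extension $L/F$. Suppose that $\mo{cor}_{L/F} A$ has index $I$
and period $P$, and let $r$ be the remainder of $N$ modulo $I$. Then $A$
is split by an \'etale extension of $F$ of degree $MP^r$.
\end{thm*}

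\begin{thm*}[\ref{prime_power}]
Suppose in addition that $m = p^k$ for a prime $p$, that every $d_i$
equals $p^n$, and that $I$ divides $p^k$. Then $A$ is split by an
\'etale extension of $F$ of degree $p^{n(p^k-1)} u$, with $u$ prime to
$p$.
\end{thm*}

The only earlier proof we know in this generality is the original one.
It constructs the Weil transfer of the Severi-Brauer variety of $A$,
embeds it in the Severi-Brauer variety of the corestriction by descending
the Segre map, and finds the degree of the image in a Chow ring. The
image is then intersected with twisted linear subspaces and divisors,
whose existence comes from \cite{Art}. These have to be chosen over $F$
and in general position, so that the intersection is \'etale.

We keep Krashen's idea of imposing $N - r$ equations of degree $1$ and
$r$ equations of degree $P$ on a product of projective spaces, but we
need none of these constructions. We work over the separable closure,
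where it is enough to find a Galois stable \emph{set} of $MP^r$ points.
Such a set exists because a dense set meets a nonempty open set:
\begin{itemize}
\item The systems of equations whose solution set is Galois stable are
dense (lemma \ref{dense}). Indeed, the condition that an ideal
annihilate a rational element of a module is Galois invariant. This one
observation deals with both the index and the period.
\item All systems in some nonempty open set have exactly $MP^r$ solutions
(lemma \ref{open}). To see this we solve a single system, which asks for
the factorizations of a polynomial in one variable. This gives the number
of solutions and their separability together, in every characteristic.
\end{itemize}
From algebraic geometry we use only the Jacobian criterion and the
constancy of the degree of a proper \'etale map.

\begin{example}[$m = d_1 = d_2 = 2$]
In the situation of Albert's theorem we have $N = M = 2$ and $r = 0$,
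so there are two bilinear equations on $\bP^1 \times \bP^1$. The single
system to be solved asks for nonzero polynomials $f_1, f_2$ of degree at
most one whose product vanishes at $0$ and $1$. Up to scalars, its
solutions are $(z, z-1)$ and $(z-1, z)$. Thus the splitting extension is
quadratic and \'etale, also in characteristic $2$.
\end{example}

The ingredients have well known precedents. Lemma \ref{open} is a case of
the classical multihomogeneous B\'ezout theorem, and we prove it in full.
Deforming a system of products of linear forms, as we do, is a standard
device in homotopy continuation \cite{MS, Li}. The use of polynomial
multiplication as a multilinear map without zero divisors is also
classical; see \cite{Hop}. Lemma \ref{dense} is a matrix version of the
familiar passage from modules over tensor powers of an algebra to vector
bundles on its Severi-Brauer variety \cite[\S 8]{Qui}.

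\section{Preliminaries}

Fix $F$, $L$ and $A$ as above. Let $\Omega$ be a separable closure of
$F$, with Galois group $G$. For an $F$-vector space $W$ we write
$W_\Omega = W \otimes_F \Omega$, with $G$ acting on the second factor. We
use Galois descent in the following form \cite[(18.1)]{KMRT}: if $G$ acts
semilinearly on an $\Omega$-vector space $V$, and every vector has open
stabilizer, then $V^G \otimes_F \Omega = V$.

\subsection{Corestriction and ideals}

Write $A_\Omega = A_1 \times \cdots \times A_m$ and fix identifications
$A_i = \mo{Mat}_{d_i}(\Omega)$. An element $\sigma \in G$ permutes the
factors through semilinear isomorphisms $A_i \to A_{\sigma(i)}$, and the
tensor product of these maps defines an action of $G$ on
$A_1 \otimes_\Omega \cdots \otimes_\Omega A_m$. By definition, the
corestriction $C = \mo{cor}_{L/F} A$ is the ring of invariants. By descent
\[
C_\Omega = A_1 \otimes_\Omega \cdots \otimes_\Omega A_m
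\]
compatibly with $G$, so $C$ is central simple over $F$.

Let $X$ be the set of left ideals $J = J_1 \times \cdots \times J_m$ of
$A_\Omega$ in which each $J_i$ is a minimal left ideal of $A_i$. The
action of $G$ on $A_\Omega$ permutes $X$. Each $J_i$ consists of the
matrices whose rows are multiples of some nonzero row vector
$v_i \in \Omega^{d_i}$, which is unique up to a scalar. Hence $X$ is the
set of $\Omega$-points of
\[
Y = \bP^{d_1 - 1}_\Omega \times \cdots \times \bP^{d_m - 1}_\Omega,
\]
a variety of dimension $N$. For $e \geq 1$, let $R_e$ be the space of
polynomials over $\Omega$ in the coordinates of $v_1, \ldots, v_m$ which
are homogeneous of degree $e$ in each $v_i$ separately. A finite list of
such polynomials will be called a \emph{system}. A system is
\emph{stable} if its set of common zeros in $X$ is preserved by $G$.

\subsection{Stable systems}

\begin{lem} \label{dense}
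Suppose that $F$ is infinite, and let $h \geq 0$ be a multiple of the
index of $C^{\otimes e}$. Then the stable systems are Zariski dense in
$R_e^{\oplus h}$.
\end{lem}

\begin{proof}
Put $B = C^{\otimes e}$ and $b = (d_1 \cdots d_m)^e$, so that the
Kronecker product identifies $B_\Omega$ with $\mo{Mat}_b(\Omega)$. By
Wedderburn's structure theorem a simple $B$-module has dimension
$b \cdot \mo{ind} B$ over $F$, so there is a left $B$-module $W$ of
dimension $bh$. Modules over a matrix algebra are classified by their
dimension. We may therefore identify the $B_\Omega$-module $W_\Omega$
with the space of $b \times h$ matrices.

For $J \in X$ with row vectors $v_1, \ldots, v_m$, set
\[
J^{[e]} = (J_1 \otimes \cdots \otimes J_m)^{\otimes e} \subset B_\Omega,
\qquad
v^{[e]} = (v_1 \otimes \cdots \otimes v_m)^{\otimes e} \in \Omega^b.
\]
Then $J^{[e]}$ consists of the matrices whose rows are multiples of
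$v^{[e]}$. Consequently, for $w \in W_\Omega$,
\begin{equation} \label{annihilate}
v^{[e]} w = 0 \quad \Longleftrightarrow \quad J^{[e]} w = 0.
\end{equation}
As functions of the $v_i$, the entries of $v^{[e]}$ run through all the
monomials in $R_e$. Hence $w \mapsto v^{[e]} w$ is a linear surjection
$W_\Omega \to R_e^{\oplus h}$. Since $F$ is infinite, $W$ is dense in
$W_\Omega$, and so its image is dense in $R_e^{\oplus h}$. Finally, for
$w \in W$ and $\sigma \in G$ we have
$\sigma(J^{[e]} w) = (\sigma J)^{[e]} w$, by the definition of the action
on $C_\Omega$. By \eqref{annihilate}, every system in the image of $W$ is
stable.
\end{proof}

\subsection{Factoring a polynomial}

We use two standard facts about morphisms of schemes of finite type over
a field (see \cite[I, \S\S 1--3]{Mil}):
\begin{enumerate}
\item[(a)] A subscheme of $\bA^N \times S$ defined by $N$ equations is
\'etale over $S$ wherever their Jacobian matrix with respect to the
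coordinates of $\bA^N$ is invertible.
\item[(b)] A proper \'etale morphism is finite and locally free. In
particular, its degree is constant over a connected base.
\end{enumerate}

\begin{lem} \label{open}
Let $e_1, \ldots, e_N \geq 1$. There is a nonempty Zariski open subset of
$S = R_{e_1} \times \cdots \times R_{e_N}$ in which every system has
exactly $M e_1 \cdots e_N$ zeros in $X$.
\end{lem}

\begin{proof}
Read $v_i$ as the list of coefficients of a polynomial $f_i(z)$ of degree
at most $d_i - 1$. Choose pairwise disjoint subsets $T_1, \ldots, T_N$ of
$\Omega$ with $|T_j| = e_j$, and define a system $s \in S$ by
\[
s_j = \prod_{t \in T_j} f_1(t) \cdots f_m(t), \qquad j = 1, \ldots, N.
\]
A point of $Y$, with coordinates in any field containing $\Omega$, is a
zero of $s$ exactly when $f = f_1 \cdots f_m$ has a root $t_j$ in each
$T_j$. Since $f$ is nonzero of degree at most $N$, this means that
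\[
f_1 \cdots f_m = c\,(z - t_1) \cdots (z - t_N), \qquad c \neq 0,
\]
which forces $\deg f_i = d_i - 1$ for all $i$. To give a zero is
therefore to choose the $t_j \in T_j$ and to distribute them among the
$f_i$, with $f_i$ receiving $d_i - 1$ of them. So $s$ has
$M e_1 \cdots e_N$ zeros, all defined over $\Omega$.

Let $x$ be one of them, with $t_j$ assigned to $f_{i(j)}$, and work in a
standard chart $\bA^N \subset Y$ containing $x$. The only factor of $s_j$
which vanishes at $x$ is $f_{i(j)}(t_j)$. Up to nonzero scalings of its
rows, the Jacobian matrix of $s$ at $x$ is thus that of the $N$ affine
linear functions $f_{i(j)}(t_j)$. These have $x$ as their only common
zero, because $d_i - 1$ distinct roots determine $f_i$ up to a scalar.
Hence the matrix is invertible.

Now let $Z \subset Y \times S$ be the subscheme defined by the universal
system, and $\pi : Z \to S$ the projection, which is proper since $Y$ is
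projective. The points where $\pi$ is not \'etale form a closed set. Its
image in $S$ is closed, and does not contain $s$ by (a). Let $U$ be the
complement of this image. It is connected, being open in an affine space,
so by (b) the map $\pi$ is finite \'etale of constant degree over $U$.
The fiber over $s$ shows that this degree is $M e_1 \cdots e_N$. As
$\Omega$ is separably closed, the fiber over every $\Omega$-point of $U$
consists of that many $\Omega$-points.
\end{proof}

\section{Splitting extensions of separable algebras}

\begin{lem} \label{split}
If $X'$ is a nonempty finite $G$-stable subset of $X$, then $A$ is split
by an \'etale extension of $F$ of degree $|X'|$.
\end{lem}

\begin{proof}
A product of splitting extensions is a splitting extension, so we may
assume that $X'$ is the orbit of one ideal $J$. The stabilizer $H$ of $J$
is open, as it contains the subgroup fixing a basis of $J$. Its fixed
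field $E$ is separable of degree $|X'|$ over $F$. By descent from
$\Omega$ to $E$, the left ideal $J^H$ of $A \otimes_F E$ satisfies
$J^H \otimes_E \Omega = J$. Left multiplication
\[
A \otimes_F E \longrightarrow \mo{End}_{L \otimes_F E}(J^H)
\]
is then an isomorphism, since over $\Omega$ it becomes the product of the
isomorphisms $A_i \to \mo{End}_\Omega(J_i)$. Thus $E$ splits $A$.
\end{proof}

\begin{thm}[Krashen] \label{general}
Let $A$ be an Azumaya algebra of degree $(d_1, \ldots, d_m)$ over an
\'etale extension $L/F$. Suppose that $\mo{cor}_{L/F} A$ has index $I$
and period $P$, and let $r$ be the remainder of $N = \sum (d_i - 1)$
modulo $I$. Then $A$ is split by an \'etale extension of $F$ of degree
\[
M P^r = \frac{N!}{(d_1 - 1)! \cdots (d_m - 1)!} \, P^r.
\]
\end{thm}

\begin{proof}
If $F$ is finite, then $A$ is already split by Wedderburn's little
theorem, and a product of $MP^r$ copies of $F$ will do. Suppose that $F$
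is infinite. The index of $C$ divides $N - r$, and the index of
$C^{\otimes P}$ is $1$. By lemma \ref{dense}, the stable systems are
dense in each of the two factors of
\[
S = R_1^{\oplus (N-r)} \times R_P^{\oplus r}.
\]
A pair of stable systems is a stable system, and a product of dense sets
is dense, so the stable systems are dense in $S$. One of them therefore
lies in the open set of lemma \ref{open}. Its zeros form a $G$-stable
subset of $X$ with $MP^r$ elements, and lemma \ref{split} applies.
\end{proof}

\begin{thm}[Krashen] \label{prime_power}
Let $p$ be prime, and let $A$ be an Azumaya algebra of constant degree
$p^n$ over an \'etale extension $L/F$ with $[L:F] = p^k$. If the index of
$\mo{cor}_{L/F} A$ divides $p^k$, then $A$ is split by an \'etale
extension of $F$ of degree
\[
\frac{(p^k(p^n - 1))!}{((p^n - 1)!)^{p^k}} = p^{n(p^k - 1)} u,
\]
where $u$ is prime to $p$.
\end{thm}

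\begin{proof}
Here $N = p^k(p^n - 1)$ is divisible by the index, so theorem
\ref{general} applies with $r = 0$. The power of $p$ dividing $M$ is
given by lemma \ref{valuation} below.
\end{proof}

When $L = F \times \cdots \times F$, the group $G$ preserves each factor
of $A_\Omega$, and the corestriction is the tensor product of the factors
of $A$. Theorem \ref{prime_power} then reads as follows.

\begin{cor}
A family of $p^k$ central simple $F$-algebras of degree $p^n$, whose
tensor product has index dividing $p^k$, has a common \'etale splitting
extension of degree $p^{n(p^k-1)} u$ with $u$ prime to $p$.
\end{cor}

For $p = 2$ and $k = n = 1$ we have $u = 1$, and we recover the theorem
of Albert and Draxl together with its nonsplit analog.

\begin{cor}
Let $Q$ be a quaternion algebra over a quadratic \'etale extension $L/F$.
If $\mo{cor}_{L/F} Q$ has index at most $2$, then some quadratic \'etale
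extension of $F$ splits $Q$.
\end{cor}

\section{A counting lemma}

\begin{lem} \label{valuation}
Let $p$ be prime and $a = p^n - 1$. Then the $p$-adic valuation of
$(p^k a)!/(a!)^{p^k}$ is $n(p^k - 1)$.
\end{lem}

\begin{proof}
By Legendre's formula, $x!$ has valuation $(x - \delta(x))/(p-1)$, where
$\delta(x)$ is the sum of the digits of $x$ in base $p$. Both $a$ and
$p^k a$ have digit sum $n(p-1)$, so the valuation in question is
\[
\Big(\frac{p^k a}{p-1} - n\Big) - p^k \Big(\frac{a}{p-1} - n\Big)
= n(p^k - 1). \qedhere
\]
\end{proof}

\end{document}
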